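\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\textbf{The sharp range of interior $L^p$ estimates for nonlocal Bellman equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $0<\sigma<2$. We exhibit a translation-invariant Bellman operator $I$ of order $\sigma$, with symmetric, uniformly elliptic, smooth kernels, and smooth functions $u_m$ for which
$$
\|u_m\|_{L^\infty(\R^n)}+\|Iu_m\|_{L^p(B_2)}\to0\ \text{ for all }p<\infty,\qquad \|(-\Delta)^{\sigma/2}u_m\|_{L^1(B_1)}\to\infty .
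$$
For Bellman equations, the failure of interior $L^p$ estimates found by C.~Liu therefore persists under any regularity in $x$. We then identify the estimates that survive. For kernels with modulus of continuity $\omega$ in $x$ and data in $L^p$, $1\le p<\infty$, an interior $L^q$ estimate holds if and only if $q<1$ and $\omega$ is square Dini ($p>1$) or Dini ($p=1$). A weak $L^1$ estimate holds if and only if $\omega$ is Dini. For each $\omega$ that is not square Dini, we also construct a linear equation with continuous right-hand side and a solution whose fractional Laplacian is not a measure on any ball.
\end{abstract}

\section{Introduction}
Throughout, $n\ge1$, $0<\sigma<2$, and $\delta_yu(x)=u(x+y)+u(x-y)-2u(x)$. Our subject is the Bellman equation
\begin{equation}\label{eq}
Iu:=\inf_{\alpha\in\mathcal A}L_\alpha u=f\quad\text{in }B_2,\qquad L_\alpha u(x):=\frac12\int_{\R^n}\delta_yu(x)K_\alpha(x,y)\,dy .
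\end{equation}
As in Liu \cite{Liu}, the kernels are measurable and even in $y$, and there are constants $0<\lambda\le\Lambda$ with
\begin{gather}
\lambda|y|^{-n-\sigma}\le K_\alpha(x,y)\le\Lambda|y|^{-n-\sigma},\label{ell}\\
|D_y^iK_\alpha(x,y)|\le\Lambda|y|^{-n-\sigma-i},\qquad i=1,2,\label{der}\\
|K_\alpha(x,y)-K_\alpha(x',y)|\le\Lambda\,\omega(|x-x'|)\,|y|^{-n-\sigma}\label{mod}
\end{gather}
whenever $x,x'\in B_4$ and $y\neq0$. The modulus $\omega$ is continuous, nondecreasing and concave, and $\omega(0)=0$; the choice $\omega\equiv0$ is allowed. Concavity is a normalization, since the least modulus of a kernel is subadditive and hence comparable to a concave function. We call $\omega$ \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$, and \emph{square Dini} if $\int_0^1\omega(r)^2\,dr/r<\infty$. The operator $\D:=-(-\Delta)^{\sigma/2}$ has kernel $c_{n,\sigma}|y|^{-n-\sigma}$ and symbol $-|\xi|^\sigma$. The estimates in question are
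\begin{equation}\label{est}
\|(-\Delta)^{\sigma/2}u\|_{X}\le C\big(\|u\|_{L^\infty(\R^n)}+\|Iu\|_{L^p(B_2)}\big),\qquad u\in C^2(B_4)\cap L^\infty(\R^n),
\end{equation}
where $X$ is $L^q(B_1)$ or the weak space $L^{1,\infty}(B_1)$.

For concave second-order equations with continuous coefficients, Caffarelli \cite{Caf} proved the analogue of \eqref{est} with $q=p>n$. Lin \cite{Lin} obtained it with a small $q>0$ for measurable coefficients. The Evans--Krylov and Schauder theories have counterparts for \eqref{eq}, due to Caffarelli and Silvestre \cite{CS1}, Jin and Xiong \cite{JX}, and Serra \cite{Se}. Sobolev estimates for nonlinear equations were proved by Yu \cite{Yu} and Kitano \cite{Ki} for a special class of homogeneous kernels.

For a single linear operator and $q=p\in(1,\infty)$, the answer is known. Estimates hold for kernels independent of $x$ (Dong and Kim \cite{DK}), H\"older continuous in $x$ (Dong, Jung and Kim \cite{DJK1}), or Dini continuous in $x$ (Ryu \cite{Ryu}). Liu \cite{Liu} showed that they can fail when $\omega(r)$ is of order $(\log(1/r))^{-1/2}$. Dong, Jung and Kim \cite{DJK2} then proved them for every square Dini modulus, and extended Liu's example to every other modulus.

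These results leave open whether a stronger condition on $\omega$ gives \eqref{est} for the Bellman equation, the setting in which \cite{Liu} poses the problem. We show that no condition does, and we settle \eqref{est} for all $1\le p<\infty$, all $q$ and all $\omega$. Say that \eqref{est} is \emph{valid for $\omega$} if each operator satisfying \eqref{ell}--\eqref{mod}, for some $\lambda$ and $\Lambda$, obeys it with some constant $C$.

\begin{theorem}\label{main}
Let $1\le p<\infty$ and $0<q\le\infty$.
\begin{enumerate}
\item[(i)] If $p>1$, then \eqref{est} with $X=L^q(B_1)$ is valid for $\omega$ if and only if $q<1$ and $\omega$ is square Dini.
\item[(ii)] If $p=1$, then \eqref{est} with $X=L^q(B_1)$ is valid for $\omega$ if and only if $q<1$ and $\omega$ is Dini.
\item[(iii)] The estimate \eqref{est} with $X=L^{1,\infty}(B_1)$ is valid for $\omega$ if and only if $\omega$ is Dini.
\end{enumerate}
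\end{theorem}

The next two theorems give the main counterexamples in stronger form. Put $\|u\|_*=\|u\|_{L^\infty(\R^n)}$ if $\sigma\le1$, and $\|u\|_*=\|u\|_{L^\infty(\R^n)}+\|Du\|_{L^\infty(\R^n)}$ if $\sigma>1$.

\begin{theorem}\label{bell}
There are a family of kernels $K_\alpha(y)$, independent of $x$ and satisfying \eqref{ell}--\eqref{der}, and functions $u_m\in C^\infty(\R^n)$ such that
$$
\|u_m\|_*\to0,\qquad \|Iu_m\|_{L^p(B_2)}\to0\ \text{ for every }p<\infty,\qquad \|(-\Delta)^{\sigma/2}u_m\|_{L^1(B_1)}\to\infty .
$$
\end{theorem}

\begin{theorem}\label{lin}
Suppose that $\omega$ is not square Dini. There are a linear operator $L$ satisfying \eqref{ell}--\eqref{mod} and functions $u_m\in C^\infty(\R^n)$ such that
$$
\|u_m\|_*+\|Lu_m\|_{L^\infty(\R^n)}\le C2^{-m},\qquad |(-\Delta)^{\sigma/2}u_m|\to\infty\ \text{ in measure on every ball.}
$$
The sum $u=\sum_mu_m$ is a bounded viscosity solution of $Lu=f$ in $\R^n$, with $f$ bounded and continuous. The distribution $(-\Delta)^{\sigma/2}u$ is not a measure on any ball, and
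\begin{equation}\label{pv}
\limsup_{\tau\to0}\Big|\int_{|y|>\tau}\frac{\delta_yu(x)}{|y|^{n+\sigma}}\,dy\Big|=\infty\qquad\text{for a.e. }x .
\end{equation}
\end{theorem}

Theorem~\ref{lin} contains \cite[Theorem~1.1]{Liu}. It reaches the endpoint $p=\infty$, which is not covered there or in \cite[Theorem~2.10]{DJK2}, and it supplies the irregular solution that \cite{Liu} does not construct. In both theorems the kernels can be taken arbitrarily close to $c_{n,\sigma}|y|^{-n-\sigma}$, in the sense of \eqref{close} below. Thus a condition of Cordes type does not help either.

The positive part of Theorem~\ref{main} needs neither \eqref{der} nor an equation; one linear inequality is enough.

\begin{theorem}\label{pos}
Let $L$ be a linear operator satisfying \eqref{ell} and \eqref{mod}. Suppose that either $\omega$ is square Dini, $1<p\le\infty$ and $0<\theta<1$, or $\omega$ is Dini and $p=\theta=1$. If $u\in C^2(B_4)\cap L^\infty(\R^n)$ and $Lu\ge f$ in $B_2$, then for all $t>0$,
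$$
\big|\{x\in B_1:|(-\Delta)^{\sigma/2}u(x)|>t\}\big|\le C\,t^{-\theta}\big(\|u\|_{L^\infty(\R^n)}+\|f^-\|_{L^p(B_2)}\big)^\theta ,
$$
where $C$ depends only on $n,\sigma,\lambda,\Lambda,\omega,p,\theta$.
\end{theorem}

The positive results are a priori estimates, and we do not track their constants as $\sigma\to2$. We also do not address sufficient conditions for \eqref{est} when $I$ is nonlinear, $p=\infty$ and $q\ge1$.

All our counterexamples are built on the frequency-localized kernels of \cite{Liu}, and on the observation made there that many small oscillations can cancel a term of order one. For Theorem~\ref{bell}, the infimum in \eqref{eq} lets such oscillations cancel any nonnegative trigonometric polynomial; we apply this to Riesz products. For Theorem~\ref{lin}, a polynomial feedback keeps $Lu$ in $(-1,1)$ while $\D u$ spreads out like a random walk.

The proof of Theorem~\ref{pos} adapts the obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS}; see \cite{BS} for an extension of that method to L\'evy multipliers. Here Lebesgue measure is replaced by an adjoint solution, as in Escauriaza's weak type estimates for second-order equations \cite{Es}. We show that all real powers of this solution are integrable, by a quadratic argument in the spirit of \cite{Car,FKP}.

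Periodic adjoint solutions also appear in the work of Jiang and Xu \cite{JiXu}, who disprove integral Aleksandrov--Bakelman--Pucci estimates for measurable kernels. Their result concerns $\|u\|_{L^\infty}$, which is on the right-hand side of \eqref{est}. We borrow their convex truncation when localizing.

Section~2 sets up the kernels. Sections~3 and~4 contain the nonlinear and the linear counterexamples. The adjoint solution is studied in Section~5, and Theorems~\ref{pos} and~\ref{main} are proved in Section~6.

\section{Construction of the kernels}
Set $N_j=16^j$ and $b_j(x)=\cos(N_jx_1)$. In Sections~2--4, the solutions and coefficients are $2\pi$-periodic functions of $x_1$. We write $\av F$ for the mean over a period and $\|F\|_p=\av{|F|^p}^{1/p}$. If $B$ is a fixed ball and $F\ge0$, then $\int_BF\le C_B\av F$, and $\int_BF\ge c_B\av F$ when the period of $F$ is small enough. The periods tend to zero along each sequence constructed below, so it suffices to estimate periodic norms.

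\medskip\noindent\textbf{Step 1: The kernels $Q_j$.}
Take a real radial $\phi\in C_c^\infty(\{1/4<|\xi|<4\})$ with $\phi=1$ for $1/2\le|\xi|\le2$. Define $Q$ by $\widehat Q(\xi)=-|\xi|^\sigma\phi(\xi)$, and let $Q_j(y)=N_j^{n+\sigma}Q(N_jy)$. These are real even Schwartz functions with integral zero, and $\widehat Q_j(\xi)=-|\xi|^\sigma\phi(\xi/N_j)$. Since $|D^iQ_j(y)|\le C_i|y|^{-n-\sigma-i}\min\{N_j|y|,(N_j|y|)^{-1}\}$,
\begin{equation}\label{sumQ}
\sum_{j\ge1}|D^iQ_j(y)|\le C_i|y|^{-n-\sigma-i},\qquad i\ge0 .
\end{equation}

\noindent\textbf{Step 2: The coefficients.}
Let $0<d\le1/8$. For real coefficients $a=(a_j(x))_{j\ge1}$ with $\|a_j\|_\infty\le2d$, let $L_a$ be the operator with kernel
$$
K_a(x,y)=c_{n,\sigma}|y|^{-n-\sigma}+\sum_{j\ge1}a_j(x)Q_j(y).
$$
By \eqref{sumQ},
\begin{equation}\label{close}
\big|D_y^i\big(K_a(x,y)-c_{n,\sigma}|y|^{-n-\sigma}\big)\big|\le C_id\,|y|^{-n-\sigma-i},\qquad i\ge0.
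\end{equation}
We fix any $d$ so small that this implies \eqref{ell} and \eqref{der}, with $\lambda,\Lambda$ independent of $a$. Put
$$
d_j=d\,\omega(1/N_j)/(1+\omega(1)).
$$
This sequence is nonincreasing and bounded by $d$. It is summable exactly when $\omega$ is Dini, and square summable exactly when $\omega$ is square Dini.

Suppose that each $a_j$ is either constant, or a trigonometric polynomial of degree at most $2N_j$ with $\|a_j\|_\infty\le d_j$. Bernstein's inequality and the concavity of $\omega$ give
$$
|a_j(x)-a_j(x')|\le2d_j\min\{1,N_j|x-x'|\}\le2d\,\omega(|x-x'|).
$$
Hence \eqref{mod} follows from \eqref{sumQ}. All coefficients used below are of this kind.

\medskip\noindent\textbf{Step 3: The action of $L_a$.}
Let $V_j$ be the space of real trigonometric polynomials in $x_1$ with frequencies $N_j/2\le|k|\le2N_j$. On these frequencies $\phi(\cdot/N_i)$ equals $1$ if $i=j$ and $0$ otherwise. Also $\frac12\int\delta_yu\,Q_i(y)\,dy=Q_i*u$, and \eqref{sumQ} permits termwise integration. For a finite sum $w=\sum v_j$ with $v_j\in V_j$, we conclude that
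\begin{equation}\label{act}
L_a\D^{-1}w=\sum_j(1+a_j)v_j .
\end{equation}
On $V_j$, the operator $\D^{-1}$ is convolution with a dilate of a fixed Schwartz function. Therefore
\begin{equation}\label{low}
\|D^i\D^{-1}v_j\|_\infty\le C_iN_j^{i-\sigma}\|v_j\|_\infty,\qquad \|\D^{-1}w\|_*\le C\sum_jN_j^{-\nu}\|v_j\|_\infty ,
\end{equation}
where $\nu=\sigma$ for $\sigma\le1$ and $\nu=\sigma-1$ for $\sigma>1$. We fix $\kappa=\nu/4\le1/4$. Since $1+2\kappa\le4^\nu$,
\begin{equation}\label{geo}
\sum_{j\ge\beta}N_j^{-\nu}(1+2\kappa)^{j-\beta}\le CN_\beta^{-\nu}.
\end{equation}

\noindent\textbf{Step 4: A recursion.}
We will repeatedly define functions by
\begin{equation}\label{rec}
v_j=A_j(Y_{j-1})\,b_j,\qquad a_j=B_j(Y_{j-1})\,b_j,\qquad Y_j=Y_{j-1}+(1+a_j)v_j ,
\end{equation}
where $A_j$ and $B_j$ are real polynomials of degrees at most $2$ and $1$. Indices that are skipped have $v_j=0$ and $Y_j=Y_{j-1}$. If $\deg Y_{j-1}\le3N_{j-1}$, then $v_j\in V_j$, $\deg a_j\le2N_j$, and $\deg Y_j\le9N_{j-1}+2N_j\le3N_j$. So these properties propagate from a constant initial value. Because $12N_{j-1}<N_j$, every polynomial $P$ of degree at most $4$ satisfies
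\begin{equation}\label{orth}
\av{P(Y_{j-1})b_j}=0,\qquad \av{P(Y_{j-1})b_j^2}=\tfrac12\av{P(Y_{j-1})}.
\end{equation}

\section{Construction of \texorpdfstring{$u_m$}{um} for Bellman equations}
Given coefficients $t_j$ for odd $j$, let $\mathcal A$ consist of all sequences $a$ with $a_j=t_j$ for odd $j$ and $a_j\in\{d,-d\}$ for even $j$. Let $I=\inf_{a\in\mathcal A}L_a$. By \eqref{act}, for $w=\sum v_j$,
\begin{equation}\label{Iact}
I\D^{-1}w=\sum_{j\text{ odd}}(1+t_j)v_j+\sum_{j\text{ even}}(v_j-d|v_j|).
\end{equation}
The even indices allow us to turn a linear inequality into an approximate equation.

\begin{lemma}\label{abs}
Let $w=\sum_{j\text{ odd}}v_j$ be a finite sum with $v_j\in V_j$, and assume that $R:=1+\sum(1+t_j)v_j\ge0$. Put $E_k=\{2k,2k+2,\dots,4k-2\}$ and
$$
w^{(k)}=w+\frac{\pi}{2dk}\,R\sum_{j\in E_k}b_j .
$$
Then, for every $p<\infty$, as $k\to\infty$,
$$
\|w^{(k)}-w\|_p+\|\D^{-1}(w^{(k)}-w)\|_*+\|I\D^{-1}w^{(k)}+1\|_p\to0 .
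$$
\end{lemma}

\begin{proof}
For large $k$ we have $Rb_j\in V_j$ for all $j\in E_k$, and the middle term tends to zero by \eqref{low}. Since $R\ge0$, \eqref{Iact} gives
$$
I\D^{-1}w^{(k)}+1=\frac Rk\sum_{j\in E_k}h(N_jx_1),\qquad h(s)=1-\frac\pi2|\cos s|+\frac\pi{2d}\cos s .
$$
Both $h$ and $\cos$ have mean zero. It remains to note that $k^{-1}\sum_{j\in E_k}g(N_jx_1)\to0$ in $L^p$ for every continuous $2\pi$-periodic $g$ of mean zero. For $g(s)=e^{ils}$, $l\ne0$, these averages are bounded by $1$ and have $L^2$ norm $k^{-1/2}$. The general case follows by uniform approximation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bell}]
Let $J_m$ be the set of the $m$ odd integers between $2m^2$ and $2m^2+2m$. These sets are disjoint. Consider the Riesz product and its increments,
$$
R=\prod_{j\in J_m}(1+b_j)=1+\sum_{j\in J_m}z_j,\qquad z_j=b_j\prod_{i\in J_m,\ i<j}(1+b_i)\in V_j .
$$
This is a case of \eqref{rec}. By \eqref{orth}, $\av R=1$ and $\|z_j\|_1\ge\av{z_jb_j}=1/2$. By the Khinchin and Cauchy--Schwarz inequalities, the average of $\|\sum\epsilon_jz_j\|_1$ over all signs $\epsilon_j=\pm1$ is at least
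$$
c\,\Big\|\Big(\sum z_j^2\Big)^{1/2}\Big\|_1\ge c\,m^{-1/2}\sum\|z_j\|_1\ge c\sqrt m/2 .
$$
Fix signs that attain this lower bound, and define constants $t_j$ by $1+t_j=(1+d\epsilon_j)^{-1}$ for $j\in J_m$. For the remaining odd $j$, put $t_j=0$. Then $|t_j|\le2d$, and all kernels of $I$ are independent of $x$.

Let $v_j=(1+d\epsilon_j)z_j$ and $w=\sum_{j\in J_m}v_j$. Then $1+\sum(1+t_j)v_j=R\ge0$. Moreover, $w=R-1+d\sum\epsilon_jz_j$, so that
$$
\|w\|_1\ge cd\sqrt m/2-2,\qquad \|\D^{-1}w\|_*\le C2^mN_{2m^2}^{-\nu}\le C .
$$
Choose $k$ so large that the sum in Lemma~\ref{abs}, with $p=m$, is at most $1$. Set $u_m=m^{-1/4}\D^{-1}w^{(k)}$. Since $I$ is positively homogeneous,
$$
\|u_m\|_*\le Cm^{-1/4},\qquad \|Iu_m\|_m\le2m^{-1/4},\qquad \|\D u_m\|_1\ge m^{-1/4}\big(cd\sqrt m/2-3\big).
$$
As $\|\cdot\|_p\le\|\cdot\|_m$ for $m\ge p$, the theorem follows.
\end{proof}

The same lemma shows that the weak $L^1$ estimate requires the Dini condition.

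\begin{proposition}\label{weak}
Suppose that $\omega$ is not Dini. There are an operator $I$ satisfying \eqref{ell}--\eqref{mod} and smooth functions $u_m$ such that $\|u_m\|_*+\|Iu_m\|_{L^p(B_2)}$ is bounded for each $p<\infty$, while $\|\D u_m\|_{L^{1,\infty}(B_1)}\to\infty$.
\end{proposition}

\begin{proof}
We define the $t_j$ in stages. At stage $m$, let $\beta\ge m$ be the first odd index not yet used. Since $\sum_{j\text{ odd}}d_j=\infty$, there is a finite set $J$ of consecutive odd integers, starting at $\beta$, with $\prod_{j\in J}(1+\kappa d_j/4)\ge m$. Put $t_j=d_jb_j$ on $J$, and $t_j=0$ on the later odd indices of this stage. Choose $\epsilon>0$ with $1+|J|2^{|J|}\le1/(4\epsilon)$. Run \eqref{rec} along the odd indices $j\ge\beta$, with
$$
Y_{\beta-1}=1,\qquad v_j=\kappa Y_{j-1}(1-\epsilon Y_{j-1})b_j,\qquad a_j=t_j .
$$
Since $|\kappa(1+t_j)b_j|\le2\kappa\le1/2$, induction gives $0<Y_j<1/\epsilon$ and $Y_j\le(1+2\kappa)Y_{j-1}$.

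For $j\in J$ we have $Y_{j-1}\le2^{|J|}$, so $\epsilon Y_{j-1}\le1/2$. By \eqref{orth}, $\av{Y_j}\ge(1+\kappa d_j/4)\av{Y_{j-1}}$. Beyond $J$, the mean $\av{Y_j}$ is constant, and thus at least $m$. There the $v_j$ are orthogonal and their partial sums are bounded by $1/\epsilon$. Hence, if the recursion is continued indefinitely,
$$
\tfrac12\kappa^2\av{Y_{j-1}^2(1-\epsilon Y_{j-1})^2}=\|v_j\|_2^2\to0 .
$$
We may therefore end the stage at an index beyond $J$ where $R:=Y_j$ satisfies $\av{R(1-\epsilon R)}\le m/4$.

Let $E=\{\epsilon R>1/2\}$. Then $\av{R\mathbf 1_{E^c}}\le m/2$, and so $\av{\mathbf 1_E}\ge\epsilon\av{R\mathbf 1_E}\ge\epsilon m/2$. The sum $w$ of the $v_j$ of this stage satisfies
$$
w=R-1-\sum_{j\in J}t_jv_j\ge\frac1{4\epsilon}\quad\text{on }E,
$$
and $\|\D^{-1}w\|_*\le C$ by \eqref{low} and \eqref{geo}. Apply Lemma~\ref{abs} and take $u_m=\D^{-1}w^{(k)}$ with $k$ large. Then $\|u_m\|_*+\|Iu_m\|_m\le C$, and $\D u_m>1/(8\epsilon)$ on a proportion at least $\epsilon m/4$ of each period. Thus $\|\D u_m\|_{L^{1,\infty}(B_1)}\ge cm$ for large $m$.
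\end{proof}

\section{Construction of \texorpdfstring{$u_m$}{um} for linear equations}

\begin{proof}[Proof of Theorem~\ref{lin}]
\textbf{Step 1: The feedback.}
Since $\sum d_j^2=\infty$, the positive integers can be split into consecutive finite intervals $J_m=[\beta_m,\gamma_m]$ such that
$$
S_m:=\Big(\sum_{j\in J_m}\kappa_j^2\Big)^{1/2}\ge4^m,\qquad\text{where }\kappa_j=d_j/m\ \text{ for }j\in J_m .
$$
On each $J_m$, run \eqref{rec} afresh from the initial value $0$, with
$$
v_j=\kappa_j(1-Y_{j-1}^2)b_j,\qquad a_j=-d_jY_{j-1}b_j .
$$
Write $Y=Y_{j-1}$ and $s=\kappa_j(1+a_j)b_j$. If $|Y|<1$, then $|a_j|\le d_j$ and $|s|\le9\kappa_j/8\le1/4$. Also $Y_j=Y+(1-Y^2)s$, that is,
\begin{equation}\label{fac}
1\pm Y_j=(1\pm Y)\big(1\pm(1\mp Y)s\big).
\end{equation}
By induction, $|Y_j|<1$ for all $j$. Hence $L=L_a$ satisfies \eqref{ell}--\eqref{mod}. Put
$$
w_m=\sum_{j\in J_m}v_j,\qquad u_m=2^{-m}\D^{-1}w_m .
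$$
By \eqref{act}, $Lu_m=2^{-m}Y_{\gamma_m}$. By \eqref{low}, $\|u_m\|_*\le C2^{-m}$. This proves the first assertion.

\medskip\noindent\textbf{Step 2: Divergence in measure.}
Apply $\log(1+z)\ge z-z^2$, valid for $|z|\le1/2$, to both identities in \eqref{fac}. This gives
$$
\log(1-Y_j^2)-\log(1-Y^2)\ge-2Ys-4s^2\ge-2Ys-6\kappa_j^2 .
$$
By \eqref{orth}, $\av{-2Ys}=\kappa_jd_j\av{Y^2}=m\kappa_j^2\av{Y^2}$. Take means and sum over $J_m$. The left side sums to $\av{\log(1-Y_{\gamma_m}^2)}\le0$, and we obtain
$$
\sum_{j\in J_m}\kappa_j^2\av{Y_{j-1}^2}\le6S_m^2/m .
$$
Let $\epsilon_j=\kappa_j/S_m$ and $Z_m=\sum_{j\in J_m}\epsilon_jb_j$. The functions $Y_{j-1}^2b_j\in V_j$ are orthogonal, so
\begin{equation}\label{WZ}
\|w_m/S_m-Z_m\|_2^2\le6/m .
\end{equation}

The distribution of $Z_m$ tends to a Gaussian, by the following argument of Salem and Zygmund \cite{SZ}. We have $\sum\epsilon_j^2=1$ and $\max\epsilon_j\to0$. For fixed real $\xi$,
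$$
e^{i\xi Z_m}=\prod_{j\in J_m}(1+i\xi\epsilon_jb_j)\cdot\exp\Big(-\frac{\xi^2}2\sum_{j\in J_m}\epsilon_j^2b_j^2+o(1)\Big)
$$
uniformly in $x$. The product has mean $1$ and modulus at most $e^{\xi^2/2}$, while $\sum\epsilon_j^2b_j^2=\frac12+\frac12\sum\epsilon_j^2\cos(2N_jx_1)\to\frac12$ in $L^2$. Thus $\av{e^{i\xi Z_m}}\to e^{-\xi^2/4}$. By \eqref{WZ}, $w_m/S_m$ has the same limit law, which has no atom at $0$. Since $2^{-m}S_m\to\infty$, it follows that $|\D u_m|=2^{-m}|w_m|\to\infty$ in measure.

\medskip\noindent\textbf{Step 3: The irregular solution.}
The series $u=\sum u_m$ and $f=\sum Lu_m$ converge uniformly. Viscosity solutions are stable under uniform convergence (see \cite{CS2}), so $Lu=f$. Put $\tilde v_j=2^{-m}v_j$ for $j\in J_m$, and $\Sigma_k=\sum_{j\le k}\tilde v_j$. Then $\D u_m=\Sigma_{\gamma_m}-\Sigma_{\gamma_{m-1}}$ for $m\ge2$. By Step~2, the sequence $\Sigma_k$ is unbounded in $L^1(B)$ for every ball $B$. It is also unbounded at almost every point, since a subsequence of $|\D u_m|$ tends to infinity a.e.

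We have $\Sigma_k=N_k^n\Phi(N_k\cdot)*\D u$, where $\widehat\Phi\in C_c^\infty(B_4)$ equals $1$ on $B_2$. If the tempered distribution $\D u$ were a measure near $\overline B$, these convolutions would be bounded in $L^1(B)$. So it is not a measure on any ball.

Finally, \eqref{low} gives $|\delta_y\D^{-1}\tilde v_j|\le CN_j^{-\sigma}\min\{1,N_j^2|y|^2\}$. Therefore
$$
\Big|\frac{c_{n,\sigma}}2\int_{|y|>1/N_k}\frac{\delta_yu}{|y|^{n+\sigma}}\,dy-\Sigma_k\Big|\le C\sum_{j\le k}\Big(\frac{N_j}{N_k}\Big)^{2-\sigma}+C\sum_{j>k}\Big(\frac{N_k}{N_j}\Big)^{\sigma}\le C,
$$
and \eqref{pv} follows.
\end{proof}

\noindent\textbf{Remark.} When $\sigma=1$, the estimates of \cite{DK,DJK2} carry a small multiple of $\|Du\|_{L^q(B_4)}$ on the right. Such a term does not rescue them here. In our examples $\partial_1u_m$ is, up to sign, the conjugate function of $\D u_m$, so $\|Du_m\|_{L^q(B_4)}\le C_q\|\D u_m\|_{L^q(B_1)}$ for $1<q<\infty$ and large $m$.

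\medskip
For data in $L^1$, the obstruction appears already at the Dini threshold.

\begin{proposition}\label{L1}
Suppose that $\omega$ is not Dini. There are a linear operator $L$ satisfying \eqref{ell}--\eqref{mod} and smooth functions $u_m$ such that $\|u_m\|_*+\|Lu_m\|_{L^1(B_2)}\to0$, while $\|\D u_m\|_{L^q(B_1)}\to\infty$ for every $q>0$.
\end{proposition}

\begin{proof}
Take $L=L_a$ with $a_j=-d_jb_j$ for all $j$. Since $\sum d_j=\infty$, there are infinitely many $\beta$ with $d_\beta\ge\beta^{-2}$. For such a $\beta$, run \eqref{rec} with $Y_{\beta-1}=0$, $v_\beta=b_\beta$, and $v_j=\kappa Y_{j-1}b_j$ for $\beta<j\le\gamma$. Then
$$
Y_j=Y_\beta\Pi_j,\qquad Y_\beta=(1-d_\beta b_\beta)b_\beta,\qquad \Pi_j=\prod_{\beta<i\le j}(1+\kappa b_i-\kappa d_ib_i^2)>0 .
$$
The $\Pi_j$ also obey \eqref{rec}, so \eqref{orth} gives $\av{\Pi_\gamma}=\prod_{\beta<i\le\gamma}(1-\kappa d_i/2)$. This tends to zero as $\gamma\to\infty$, and we choose $\gamma$ with $\|Y_\gamma\|_1\le\beta^{-4}$.

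Let $w=\sum_{\beta\le j\le\gamma}v_j$. Then $L\D^{-1}w=Y_\gamma$, and $\|\D^{-1}w\|_*\le CN_\beta^{-\nu}$ by \eqref{low} and \eqref{geo}. On the set $\{b_\beta\ge1/2\}$, which is a third of each period, $Y_j>0$ for all $j\ge\beta$. There
$$
w=Y_\gamma+d_\beta b_\beta^2+\sum_{\beta<j\le\gamma}\kappa d_jb_j^2Y_{j-1}\ge\frac1{4\beta^2}.
$$
The functions $\beta^3\D^{-1}w$ have the required properties as $\beta\to\infty$.
\end{proof}

\section{Construction of the adjoint solution}
Let $\T^n=\R^n/(2\pi\mathbb Z)^n$. In this section and in Lemmas~\ref{L2} and~\ref{per}, $L$ is a linear operator whose kernel is periodic in $x$, is even in $y$, and satisfies \eqref{ell} and
\begin{equation}\label{small}
|K(x,y)-K(x',y)|\le\frac{\varpi(|x-x'|)}{|y|^{n+\sigma}},\qquad \varepsilon:=\sup\varpi+\Big(\int_0^1\frac{\varpi(r)^2}r\,dr\Big)^{1/2}\le\varepsilon_0
\end{equation}
for all $x,x'\in\R^n$. Here $\varpi$ is a concave modulus, and $\varepsilon_0>0$ is a small constant depending on $n,\sigma,\lambda,\Lambda$. Denote by $L^z$ the translation-invariant operator with kernel $K(z,\cdot)$. The notation $A\asymp B$ means $C^{-1}B\le A\le CB$.

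\begin{lemma}\label{adj}
There is a function $\mu$ on $\T^n$, positive a.e., such that
$$
\int_{\T^n}\mu\,L\psi\,dx=0\quad\text{for all }\psi\in C^2(\T^n),\qquad \int_{\T^n}\mu^s\,dx\le C_s\quad\text{for all }s\in\R .
$$
If $\varpi$ is Dini, then $\mu\asymp1$, with a constant that depends also on $\int_0^1\varpi(r)\,dr/r$.
\end{lemma}

\begin{proof}
\textbf{Step 1: An adjoint measure.}
For $\psi\in C^2(\T^n)$, the function $L\psi$ is continuous and is nonnegative at a minimum of $\psi$. So the range of $L$ misses the open cone of strictly negative functions in $C(\T^n)$. By the Hahn--Banach theorem, it is annihilated by a probability measure $\mu$. We regard $\mu$ as a periodic measure on $\R^n$.

Put $\rho_r(x)=r^\sigma(r+|x|)^{-n-\sigma}$. These functions satisfy $\rho_r*\rho_{r'}\le C\rho_{\max\{r,r'\}}$. Fix $z\in\R^n$ and set
$$
M_r=\int_{\R^n}\rho_r(x-z)\,d\mu(x),\qquad W_r=\int_{\R^n}\varpi(|x-z|)\rho_r(x-z)\,d\mu(x).
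$$
Suppose that $\psi\in C^2(\R^n)$ and $|D^i\psi|\le Cr^{-i}\rho_r$ for $i=0,1,2$. Splitting at $|y|=r$, we get $\int|\delta_y\psi||y|^{-n-\sigma}dy\le Cr^{-\sigma}\rho_r$. By periodization, $\int_{\R^n}L[\psi(\cdot-z)]\,d\mu=0$. Subtracting this identity and using \eqref{small}, we find
\begin{equation}\label{test}
\Big|\int_{\R^n}(L^z\psi)(x-z)\,d\mu(x)\Big|\le Cr^{-\sigma}W_r .
\end{equation}

\noindent\textbf{Step 2: Slow variation of $M_r$.}
Let $P_t$ be the heat kernel of $L^z$. It satisfies
\begin{equation}\label{heat}
P_{r^\sigma}\asymp\rho_r,\qquad |D^iP_{r^\sigma}|\le Cr^{-i}\rho_r\quad(i\le3),\qquad r>0,
\end{equation}
with constants depending only on $n,\sigma,\lambda,\Lambda$. The first bound is proved in \cite{CK}; see also \cite[Section~2]{CZ}. For the second, recall that the heat kernel $P_t^\circ$ of $\D$ satisfies $|D^iP^\circ_t|\le C_it^{-i/\sigma}P^\circ_t$. By \eqref{ell}, $P_t$ is the convolution of $P^\circ_{ct}$ with a probability measure, where $c=\lambda/c_{n,\sigma}$. So $P_t$ inherits this inequality.

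Let $m(t)=\int P_t(x-z)\,d\mu(x)$, so that $m(r^\sigma)\asymp M_r$. Since $\partial_tP_t=L^zP_t$, \eqref{test} gives
\begin{equation}\label{mprime}
|m'(t)|\le Ct^{-1}W_{t^{1/\sigma}} .
\end{equation}
As $W_r\le\varepsilon M_r$, we have $|(\log m)'|\le C\varepsilon/t$. Put $\zeta=\min\{\sigma,1\}/3$. For small $\varepsilon_0$ it follows that
\begin{equation}\label{slow}
M_R\le C(R/r)^\zeta M_r,\qquad R\ge r .
\end{equation}

Define
$$
\varpi^*(r)=\int_r^\infty\varpi(s)\Big(\frac rs\Big)^\zeta\frac{ds}s=\int_1^\infty\varpi(sr)\,s^{-1-\zeta}\,ds .
$$
Then $r^{-\zeta}\varpi^*(r)$ is nonincreasing. By Minkowski's inequality, $\int_0^1\varpi^*(r)^2\,dr/r\le C$, and $\varpi^*$ is Dini if $\varpi$ is. Next,
$$
\varpi(|x|)\rho_R(x)\le C\int_R^\infty\varpi(s)\Big(\frac Rs\Big)^\sigma\rho_s(x)\,\frac{ds}s ,
$$
as one sees by keeping only the range $R+|x|\le s\le2(R+|x|)$. Integrate against $\mu$, and use \eqref{slow} and $\sigma-\zeta\ge\zeta$. The result is
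\begin{equation}\label{W}
W_R\le C\varpi^*(R)M_R\le C(R/r)^{2\zeta}\varpi^*(r)M_r,\qquad R\ge r .
\end{equation}

\noindent\textbf{Step 3: Gaussian averages.}
Let $g_r(x)=(2\pi r^2)^{-n/2}e^{-|x|^2/(2r^2)}$ and $G_r=g_r*\mu$. We claim that
\begin{equation}\label{G}
G_r(z)\asymp M_r,\qquad |\nabla G_r(z)|\le Cr^{-1}\varpi^*(r)\,G_r(z).
\end{equation}
Clearly $G_r(z)\le CM_r$. For the converse, fix a nonnegative, nonzero $\psi\in C_c^\infty(B_1)$, and let $\tilde\psi=\psi((\cdot-z)/r)$. By \eqref{ell}, $L\tilde\psi\ge-Cr^{-\sigma}$ in $B_r(z)$, and $L\tilde\psi\ge cr^{n-\sigma}\rho_r(\cdot-z)$ outside this ball. Since $\int L\tilde\psi\,d\mu=0$, we get $M_r\le Cr^{-n}\mu(B_r(z))\le CG_r(z)$.

For the gradient, let $\psi_t=P_t*\partial_kg_r$ and $R=(r^\sigma+t)^{1/\sigma}$. Place the derivatives on $g_r$ if $t\le r^\sigma$, and on $P_t$ otherwise. Then \eqref{heat} gives $|D^i\psi_t|\le CR^{-1-i}\rho_R$ for $i\le2$. The function $F(t)=\int\psi_t(x-z)\,d\mu(x)$ has $F(0)=-\partial_kG_r(z)$. By \eqref{slow}, $F(t)\to0$ as $t\to\infty$. By \eqref{test}, $|F'(t)|\le CR^{-1-\sigma}W_R$. Using \eqref{W} and $2\zeta<1$, we obtain
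$$
|\partial_kG_r(z)|\le C\int_r^\infty R^{-2}W_R\,dR\le Cr^{-1}\varpi^*(r)M_r .
$$
This proves \eqref{G}, with constants independent of $z$.

\medskip\noindent\textbf{Step 4: Integrability.}
Since $\partial_rG_r=r\Delta G_r$, integration by parts and \eqref{G} give, for real $s$,
$$
\Big|\frac d{dr}\int_{\T^n}G_r^s\Big|=r\,|s(s-1)|\int_{\T^n}G_r^{s-2}|\nabla G_r|^2\le C|s(s-1)|\,\frac{\varpi^*(r)^2}r\int_{\T^n}G_r^s .
$$
As $G_1\asymp1$, Gronwall's lemma yields $\int_{\T^n}G_r^s\le C_s$ for $0<r\le1$. The case $s=2$ shows that $\mu$ has an $L^2$ density. Then $G_r\to\mu$ a.e., and Fatou's lemma gives the bound for every $s$. In particular, $\mu>0$ a.e.

If $\varpi$ is Dini, then \eqref{mprime} and \eqref{W} give $|(\log m)'(t)|\le C\varpi^*(t^{1/\sigma})/t$, which is integrable on $(0,1)$. Hence $G_r(z)\asymp M_r\asymp M_1\asymp1$ for $r\le1$, and $\mu\asymp1$.
\end{proof}

\section{Proof of Theorem 1.1}
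We first prove Theorem~\ref{pos}. Write $H^\sigma=H^\sigma(\T^n)$, and let $\|\cdot\|_2$ be the norm of $L^2(\T^n)$. Let $L_\tau$ and $\D_\tau$ be the operators $L$ and $\D$ with kernels restricted to $|y|>\tau$. The following lemma is the periodic $L^2$ case of the argument in \cite{DJK2}.

\begin{lemma}\label{L2}
The operator $1-L$ extends to an isomorphism $H^\sigma\to L^2(\T^n)$, with $\|\psi\|_{H^\sigma}\le C\|(1-L)\psi\|_2$. For $\psi\in H^\sigma$, we have $L_\tau\psi\to L\psi$ in $L^2$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Let $k(x,y)$ be a periodic kernel, possibly signed, with modulus $\varpi$ as in \eqref{small} and $|k|\le A|y|^{-n-\sigma}$. We claim that the corresponding operator $T_k$ satisfies
\begin{equation}\label{Tk}
\|T_k\psi\|_2\le C(A+\varepsilon)\|\D\psi\|_2,\qquad\psi\in C^\infty(\T^n).
\end{equation}
Let $\psi_j$, $j\ge0$, be the part of $\psi$ with frequencies $2^j\le|\xi|<2^{j+1}$. By Plancherel's theorem,
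$$
\int_{\R^n}\frac{\|\delta_y\psi_j\|_2}{|y|^{n+\sigma}}\,dy\le C\|\psi_j\|_2\int_{\R^n}\frac{\min\{1,4^j|y|^2\}}{|y|^{n+\sigma}}\,dy\le C\|\D\psi_j\|_2 .
$$
Let $k_j$ be the convolution of $k$ in $x$ with $2^{jn}\Phi(2^j\cdot)$, where $\widehat\Phi\in C_c^\infty(B_{1/2})$ and $\widehat\Phi(0)=1$. Then $|k_j|\le CA|y|^{-n-\sigma}$ and, by concavity, $|k-k_j|\le C\varpi(2^{-j})|y|^{-n-\sigma}$. The function $T_{k_j}\psi_j$ has frequencies $2^{j-1}\le|\xi|\le2^{j+2}$, and these annuli have bounded overlap. Hence
$$
\|T_k\psi\|_2\le CA\Big(\sum_j\|\D\psi_j\|_2^2\Big)^{1/2}+C\sum_j\varpi(2^{-j})\|\D\psi_j\|_2 ,
$$
and \eqref{Tk} follows from the Cauchy--Schwarz inequality.

By \eqref{ell} and Plancherel's theorem, $1-L^0:H^\sigma\to L^2$ has an inverse of norm at most $C$. By \eqref{Tk}, $L-L^0$ has norm at most $C\varepsilon$. A Neumann series gives the first assertion when $\varepsilon_0$ is small. The $L_\tau$ are uniformly bounded by \eqref{Tk} and converge on smooth functions, which gives the second.
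\end{proof}

Since $\mu\in L^2$, the identity $\int\mu L\psi=0$ now extends to all $\psi\in H^\sigma$.

\begin{lemma}\label{per}
Let $U\in H^\sigma$ and $g=(L-1)U$. For $0<\theta<1$ and $t>0$,
$$
\big|\{x\in\T^n:|\D U|>t\}\big|\le C_\theta\Big(\frac1t\int_{\T^n}|g|\,\mu\,dx\Big)^\theta .
$$
If $\varpi$ is Dini, this holds also for $\theta=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L2} we may treat $g^+$ and $g^-$ separately, so assume $g\ge0$.

\medskip\noindent\textbf{Step 1: An obstacle problem.}
We construct $\varphi\in H^\sigma$ and a function $h$ such that
\begin{equation}\label{obs}
(1-L)\varphi=g-h,\qquad\varphi\ge0,\qquad0\le h\le t,\qquad h=t\ \text{ a.e. on }\{\varphi>0\}.
\end{equation}
For $k\ge1$, the map $\psi\mapsto(1-L)^{-1}(g-t\min\{k\psi^+,1\})$ is continuous on $L^2$. Its range lies in a bounded subset of $H^\sigma$ that does not depend on $k$. Schauder's theorem provides a fixed point $\varphi_k$. Put $h_k=t\min\{k\varphi_k^+,1\}$.

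Let $H$ be a smooth convex function with $H=0$ on $[0,\infty)$ and $-1\le H'<0$ on $(-\infty,0)$. For smooth $\psi$, convexity gives $L(H(\psi))\ge H'(\psi)L\psi$, and thus $\int H'(\psi)(L\psi)\,\mu\le0$. By density and dominated convergence, this remains true for $\psi\in H^\sigma$. Since $H'(\varphi_k)h_k=0$,
$$
\int_{\T^n}H'(\varphi_k)\varphi_k\,\mu=\int_{\T^n}H'(\varphi_k)(L\varphi_k+g)\,\mu\le0 .
$$
The integrand on the left is nonnegative, and is positive a.e.\ on $\{\varphi_k<0\}$. Hence $\varphi_k\ge0$. Along a subsequence, $\varphi_k\to\varphi$ weakly in $H^\sigma$ and a.e., and $h_k\to h$ weakly in $L^2$. Since $h_k\to t$ a.e.\ on $\{\varphi>0\}$, we obtain \eqref{obs}.

\medskip\noindent\textbf{Step 2: The contact set.}
At a point where $\varphi(x)=0$, \eqref{ell} and $\varphi\ge0$ give
$$
L_\tau\varphi(x)=\int_{|y|>\tau}\varphi(x+y)K(x,y)\,dy\ge\frac{\lambda}{c_{n,\sigma}}\,\D_\tau\varphi(x)\ge0 .
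$$
Let $\tau\to0$ along a sequence for which both operators converge a.e. We find
$$
0\le\D\varphi\le CL\varphi=C(h-g)\le Ch\qquad\text{a.e. on }\{\varphi=0\}.
$$
On the other hand, $(L-1)(U+\varphi)=h$, so $\|\D(U+\varphi)\|_2\le C\|h\|_2$ by Lemma~\ref{L2}. Hence $\|\D U\|_{L^2(\{\varphi=0\})}\le C\|h\|_2$. By \eqref{obs}, $|\{\varphi>0\}|\le t^{-2}\|h\|_2^2$. Chebyshev's inequality now gives
\begin{equation}\label{cheb}
|\{|\D U|>t\}|\le Ct^{-2}\|h\|_2^2\le Ct^{-1}\int_{\T^n}h .
\end{equation}

\noindent\textbf{Step 3: The mass of $h$.}
Integrating \eqref{obs} against $\mu$ gives $\int h\mu=\int g\mu-\int\varphi\mu\le\int g\mu$. By H\"older's inequality and Lemma~\ref{adj},
$$
\int_{\T^n}h\le\Big(\int_{\T^n}h\mu\Big)^\theta\Big(t\int_{\T^n}\mu^{-\theta/(1-\theta)}\Big)^{1-\theta}\le C_\theta\,t^{1-\theta}\Big(\int_{\T^n}g\mu\Big)^\theta .
$$
If $\varpi$ is Dini, then $\mu\asymp1$ and $\int h\le C\int g\mu$. In both cases \eqref{cheb} finishes the proof.
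\end{proof}

\begin{proof}[Proof of Theorem~\ref{pos}]
Normalize so that $\|u\|_{L^\infty(\R^n)}+\|f^-\|_{L^p(B_2)}=1$. The map $\varsigma(x)=(\arcsin\sin x_i)_{i=1}^n$ is periodic and $1$-Lipschitz. It takes values in $[-\pi/2,\pi/2]^n$ and is the identity on that cube. For $x_0\in B_1$ and $0<\ell<1/(\pi\sqrt n)$, set
$$
\tilde u(x)=u(x_0+\ell x),\qquad \tilde K(x,y)=\ell^{n+\sigma}K(x_0+\ell\varsigma(x),\ell y).
$$
The kernel $\tilde K$ is periodic in $x$ and satisfies \eqref{ell}, with modulus $\varpi(r)=\Lambda\omega(\ell\min\{r,\pi\sqrt n\})$. In either case of the theorem $\omega$ is square Dini, so we can fix $\ell$, independently of $x_0$, such that \eqref{small} holds. The corresponding operator satisfies $\tilde L\tilde u\ge\ell^\sigma f(x_0+\ell\,\cdot)$ in $B_1$.

Take $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Take a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. Then $V=\chi(\tilde u+3\eta)$ belongs to $C_c^2(B_1)$, satisfies $0\le V\le3$, and differs from $\tilde u$ by a constant on $B_{1/2}$. By convexity and $0\le\chi'\le1$,
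$$
\tilde LV\ge\chi'(\tilde u+3\eta)\,\tilde L(\tilde u+3\eta)\ge-\ell^\sigma f^-(x_0+\ell\,\cdot)-C\qquad\text{in }B_1 .
$$

Let $U=\sum_{k\in\mathbb Z^n}V(\cdot+2\pi k)$. In $B_1$ we have $\tilde LU\ge\tilde LV$, because $U-V$ is nonnegative and vanishes there. On the rest of the period cell $U$ attains its minimum $0$, so $\tilde LU\ge0$. Consequently $\|(\tilde LU)^-\|_{L^p(\T^n)}\le C$. Let $\mu$ be the adjoint solution of $\tilde L$. Since $\int\mu\tilde LU=0$,
$$
\int_{\T^n}|\tilde LU|\,\mu=2\int_{\T^n}(\tilde LU)^-\mu\le C\|\mu\|_{L^{p'}(\T^n)}\le C .
$$
Here $p'$ is the conjugate exponent, and the Dini condition is used when $p=1$. Lemma~\ref{per} gives $|\{|\D U|>t\}|\le Ct^{-\theta}$.

Finally, $U-\tilde u$ is bounded and is constant on $B_{1/2}$. So $|\D U-\D\tilde u|\le C$ on $B_{1/4}$, and therefore
$$
|\{x\in B_{\ell/4}(x_0):|\D u|>t\}|\le Ct^{-\theta}
$$
for $t\ge C$. For smaller $t$ this bound is trivial. Covering $B_1$ by finitely many such balls completes the proof.
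\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For sufficiency, fix any $\alpha\in\mathcal A$ and apply Theorem~\ref{pos} to the inequality $L_\alpha u\ge Iu$. If $\omega$ is square Dini, $p>1$ and $q<1$, choose $\theta\in(q,1)$ and integrate the distribution function. If $\omega$ is Dini, the case $p=\theta=1$ gives the weak $L^1$ estimate for every $p\ge1$, and hence the $L^q$ estimate for every $q<1$. In these cases $C$ depends only on $n,\sigma,\lambda,\Lambda,\omega,p,q$.

For necessity, the operator in Theorem~\ref{bell} satisfies \eqref{mod} for every $\omega$, and it violates \eqref{est} for all $q\ge1$ and $p<\infty$. If $\omega$ is not square Dini, Theorem~\ref{lin} excludes all $p$ and $q$. If $\omega$ is not Dini, Proposition~\ref{L1} excludes $p=1$ for all $q$, and Proposition~\ref{weak} excludes the weak $L^1$ estimate for all $p<\infty$. This proves (i)--(iii).
\end{proof}

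\end{document}
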